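\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of critical well-posedness\\
for the viscous shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Miao and Zhang on the
two-dimensional viscous shallow water equations in critical Besov spaces. Local existence
for large data and global existence for small data follow from the same scalar inequality.
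Uniqueness follows from an $L^2$ estimate for the difference of two flow maps. It uses no
Fourier analysis and holds in a much larger class.
\end{abstract}

\section{Introduction}

For $\nu>0$, consider on $\R^2$ the system
\begin{equation}\label{SW}
\begin{cases}
h_t+\dv(hu)=0,\\
h(u_t+u\cdot\nabla u)-\nu\dv(hD(u))-\nu\nabla(h\dv u)+h\nabla h=0,\\
(h,u)|_{t=0}=(h_\ini,u_\ini),
\end{cases}
\end{equation}
where $D(u)$ is the symmetric part of the Jacobian matrix $\nabla u$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^2)$.
Fix a smooth radial $\varphi\ge0$, supported in $\{\frac12\le|\xi|\le2\}$, with
$\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the Fourier
multiplier with symbol $\varphi(2^{-j}\xi)$, and put
\[
f_j=\Delta_jf,\qquad \|f\|_{B^s}=\sum_{j\in\Z}2^{js}\|f_j\|,\qquad
\|f\|_{\widetilde B^{s,s'}}=\sum_{j\le0}2^{js}\|f_j\|+\sum_{j>0}2^{js'}\|f_j\|.
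\]
Thus $B^s=\dot B^s_{2,1}$ and $\widetilde B^{0,1}=B^0\cap B^1$. We have $B^0\subset L^2$,
and we only apply these norms to functions in $L^2$. If $T=\infty$, then $[0,T]$ means
$[0,\infty)$.

\begin{theorem}\label{main}
Let $\bar h>0$, $u_\ini\in B^0$, $h_\ini-\bar h\in\widetilde B^{0,1}$ and
$\inf h_\ini>0$. There are $T>0$ and a unique solution of \eqref{SW} such that
\begin{equation}\label{class}
\begin{gathered}
u\in C([0,T];B^0)\cap L^1(0,T;B^2),\\
h-\bar h\in C([0,T];\widetilde B^{0,1})\cap L^1(0,T;\widetilde B^{2,1}),\qquad
h\ge\tfrac12\inf h_\ini .
\end{gathered}
\end{equation}
There is $c=c(\nu,\bar h)>0$ such that one can take $T=\infty$ if
$\|u_\ini\|_{B^0}+\|h_\ini-\bar h\|_{\widetilde B^{0,1}}\le c$.
\end{theorem}

The main theorem of Chen, Miao and Zhang \cite[Theorem 1.2]{CMZ} is the case
$h_\ini\ge\bar h$.

\paragraph{Known proofs.}
The critical theory for compressible fluids is due to Danchin \cite{D00}. To allow large
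heights, \cite{CMZ} introduces time-weighted Besov spaces and proves product, commutator
and composition estimates in them. Uniqueness is an endpoint problem in dimension two. It
is obtained there, as in \cite{D05}, from estimates in $\dot B^{s}_{2,\infty}$,
logarithmic interpolation and Osgood's lemma. Local results under the sole condition that
the density is bounded below are in \cite{D07,CMZ10}.

The simplest route to Theorem~\ref{main} that I know of in the literature has two parts.
The first is Danchin's Lagrangian fixed point theorem \cite{D14}, on which current work
still relies \cite{DLLY}. It uses maximal regularity for a Lam\'e system with rough
coefficients, Besov estimates for flows and their differences, and the invariance of Besov
spaces under the change of coordinates. The second part is a separate global estimate in
Eulerian coordinates \cite{D00,CD,H11}, with a continuation argument. Both are surveyed in
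\cite{Dsurvey}. These works also cover other viscosity laws and, in part, $L^p$-based
spaces, which we do not consider.

\paragraph{What is new.}
Theorem~\ref{main} is known. The contribution is its proof, which rests on two points.

\emph{1. One inequality gives both existence statements.} The convection and viscous
nonlinearities are all bounded by one bilinear form in the dyadic blocks
(Lemma~\ref{blocks}). After integration over $[0,T]$, the kernel of this form is bounded
by $\theta_k\theta_l$, where $\theta_j=\min(1,2^j\sqrt T)$. So \emph{both} factors are
small for small $T$, even when the height is large. No weighted product law is needed, and
no splitting of the data. The result is one explicit existence criterion, valid for all
$0<T\le\infty$ (Proposition~\ref{exist}).

\emph{2. Uniqueness follows from an $L^2$ estimate and the ordinary Gronwall lemma.}
Comparing rough solutions in Lagrangian coordinates is a known idea \cite{Hoff,DFP,Z}. The
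usual energy estimate for the difference of the velocities needs more than
$\nabla u\in L^1_tL^\infty_x$, for instance $\sqrt t\,\nabla u\in L^2_tL^\infty_x$, and
this is not part of \eqref{class}. We integrate the equation once in time before testing
it, which removes the extra condition (Theorem~\ref{unique}). I have not found this
statement in the literature. The recent uniqueness theorem of \cite{PV} is of a different
kind: it dispenses with the Lipschitz bound, but assumes constant viscosities and bounds
on the acceleration of one solution.

We use none of the following: weighted or negative-index Besov spaces, Osgood's lemma,
linear theory for transport or variable-coefficient parabolic equations in Besov spaces,
or Besov estimates for flows. Besides basic calculus in Sobolev spaces, we quote only
Bernstein's inequalities and the theorems of Cauchy--Lipschitz, Gronwall, Arzel\`a--Ascoli
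and Aubin--Lions.

Several ingredients are borrowed. The unknown $\log h$ is customary for this system (see
e.g.\ \cite{Hsw}). The blockwise energy method is Danchin's \cite{D00,Dsurvey}, and we
write it with the velocity $u+\nabla\log h$ of Bresch and Desjardins \cite{BD}.
Lemmas~\ref{blocks} and \ref{log} are forms of standard estimates \cite[Chapter 2]{BCD},
proved here in full. The time integration in Section~\ref{s:unique} is the classical
device for uniqueness of weak solutions of wave equations \cite[Chapter IV]{L}.

\paragraph{Normalization.}
Measure height, time and length in the units $\bar h$, $2\nu/\bar h$ and
$2\nu/\sqrt{\bar h}$. This replaces the norms by equivalent ones and reduces us to
\[
\bar h=1,\qquad \nu=\tfrac12,
\]
which we assume from now on. For a matrix $M$ let
$S(M)=\frac14(M+M^{\top})+\frac12(\tr M)I$. The map $S$ is symmetric and nonnegative for
the product $M:N=\tr(MN^\top)$. Integration by parts gives Korn's identity
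\begin{equation}\label{korn}
(S(\nabla z),\nabla z)=\tfrac14\|\nabla z\|^2+\tfrac34\|\dv z\|^2,\qquad z\in H^1 .
\end{equation}
The conservative form of \eqref{SW} is
\begin{equation}\label{cons}
h_t+\dv(hu)=0,\qquad (hu)_t+\dv(hu\otimes u)=\dv\sigma,\qquad
\sigma=hS(\nabla u)-\tfrac12h^2I .
\end{equation}
On finite time intervals, \eqref{class} implies $h-1\in L^\infty_t(H^1\cap L^\infty)$ and
$u\in L^1_t(H^2\cap W^{1,\infty})\cap L^2_t(H^1\cap L^\infty)$. So all terms of \eqref{SW}
and \eqref{cons} without a time derivative lie in $L^1_tL^2$. In this class the equations
therefore hold almost everywhere, and the two forms are equivalent by the Leibniz rule.

\section{Uniqueness}\label{s:unique}

The following theorem contains the uniqueness part of Theorem~\ref{main}.

\begin{theorem}\label{unique}
Let $T<\infty$. For given initial data, \eqref{cons} has at most one weak solution with
\[
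0<\inf h\le\sup h<\infty,\qquad
u\in L^\infty(0,T;L^2)\cap L^1(0,T;H^1\cap W^{1,\infty}).
\]
\end{theorem}

\begin{proof}
In this proof the constants may depend on the solutions and on $T$.

\emph{Step 1: Lagrangian form.}
Let $X(t,y)$ be the flow of $u$, and put $v=u\circ X=X_t$, $F=\nabla X$ and $J=\det F$.
The maps $X(t,\cdot)$ are uniformly bi-Lipschitz, and $F_t=\nabla v=(\nabla u\circ X)F$.

Given $\phi\in C_c^\infty([0,T)\times\R^2)$, define $\psi$ by $\psi(t,X(t,y))=\phi(t,y)$.
Then
\[
(\psi_t+u\cdot\nabla\psi)\circ X=\phi_t,\qquad \nabla\psi\circ X=\nabla\phi\,F^{-1}.
\]
The function $\psi$ has compact support, $\nabla\psi\in L^\infty_{t,x}$ and
$\psi_t\in L^1_tL^\infty$. By mollification it is an admissible test function in
\eqref{cons}. Changing variables, we obtain $\partial_t(J\,h\circ X)=0$ and
$\partial_t(J\,(hu)\circ X)=\dv\Sigma$ in the weak sense, with the given initial data,
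where $\Sigma=J(\sigma\circ X)F^{-\top}$. Hence, for almost every $t$,
\begin{gather}
h\circ X=\frac{h_\ini}{J}=h_\ini\exp\Big(-\int_0^t(\dv u)\circ X\,ds\Big),\label{mass}\\
h_\ini\,(v(t)-u_\ini)=\dv\int_0^t\Sigma\,ds .\label{mom}
\end{gather}
By \eqref{mass},
\[
\Sigma=h_\ini A(F)F_t-h_\ini^2\,\Pi(F),\qquad
A(F)M=S(MF^{-1})F^{-\top},\qquad \Pi(F)=\frac{F^{-\top}}{2\det F}.
\]
The map $A(F)$ is symmetric, since $A(F)M:N=S(MF^{-1}):NF^{-1}$. Both $A$ and $\Pi$ are
Lipschitz on compact subsets of $\{\det F>0\}$.

\emph{Step 2: the difference.}
Let $(\tilde h,\tilde u)$ be a second solution with the same data. Put
\[
w=v-\tilde v,\qquad G=F-\tilde F,\qquad \cA=h_\ini A(F),\qquad
\gamma=1+\|\nabla u\|_\infty+\|\nabla\tilde u\|_\infty\in L^1(0,T).
\]
Then $w\in L^\infty_tL^2\cap L^1_tH^1$, $G_t=\nabla w$ and $G(0)=0$. Pointwise,
\begin{equation}\label{diff}
\Sigma-\tilde\Sigma=\cA G_t+Z,\qquad |Z|\le C\gamma|G|,\qquad |\cA_t|\le C\gamma .
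\end{equation}
By \eqref{mom}, $h_\ini w(t)=\dv\int_0^t(\Sigma-\tilde\Sigma)\,ds$. Take the inner product
with $w(t)$, integrate over $0<t<\tau$, and use Fubini's theorem:
\begin{equation}\label{key}
\int_0^\tau\big((\Sigma-\tilde\Sigma)(s),\,G(\tau)-G(s)\big)\,ds
=-\int_0^\tau(h_\ini w,w)\,dt\le0 .
\end{equation}
Since $\cA$ is symmetric,
\[
\big(\cA G_s,\,G(\tau)-G\big)
=\frac{d}{ds}\big(\cA G,\,G(\tau)-\tfrac12G\big)-\big(\cA_sG,\,G(\tau)-\tfrac12G\big).
\]
Inserting this and \eqref{diff} in \eqref{key} gives
\begin{equation}\label{pre}
\tfrac12\big(\cA(\tau)G(\tau),G(\tau)\big)
\le C\int_0^\tau\gamma(s)\|G(s)\|\big(\|G(s)\|+\|G(\tau)\|\big)\,ds .
\end{equation}

\emph{Step 3: conclusion.}
At time $\tau$ define $z\in H^1$ by $z\circ X=X-\tilde X=\int_0^\tau w\,dt$. Then
$\nabla z\circ X=GF^{-1}$. Since $S\ge0$, a change of variables and \eqref{korn} give
\[
(\cA G,G)\ge c\,(S(\nabla z),\nabla z)\ge\tfrac c4\|\nabla z\|^2\ge c'\|G\|^2 .
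\]
By the inequalities of Young and Cauchy--Schwarz, \eqref{pre} now yields
\[
\|G(\tau)\|^2\le C\int_0^\tau\gamma\|G\|^2\,ds .
\]
So $G=0$ by Gronwall's lemma. As $X-\tilde X\in H^1$, the flows coincide. Therefore
$u=\tilde u$, and $h=\tilde h$ by \eqref{mass}.
\end{proof}

\section{Two lemmas}

From now on $\lesssim$ hides absolute constants. We use Bernstein's inequalities in
$\R^2$:
\[
\|\nabla f_j\|\approx2^j\|f_j\|,\qquad \|f_j\|_\infty\lesssim2^j\|f_j\|,\qquad
\|f_j\|\lesssim2^j\|f\|_{L^1}.
\]
For a vector field $u$ and a function $f$, both with finitely many nonzero blocks, put
\[
Q(u,f)=\sum_{k,l}2^{k+\min(k,l)}\|u_k\|\|f_l\|,\qquad
K_j(u,f)=\Delta_j(u\cdot\nabla f)-u\cdot\nabla f_j-\tfrac12(\dv u)f_j .
\]
Integration by parts shows that
\begin{equation}\label{skew}
(\Delta_j(u\cdot\nabla f),f_j)=(K_j(u,f),f_j).
\end{equation}

\begin{lemma}\label{blocks}
For $f,g\in L^2$,
\begin{equation}\label{prod}
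\|fg\|_{B^0}\lesssim\sum_{k,l}2^{\min(k,l)}\|f_k\|\|g_l\|\le\|f\|_{B^1}\|g\|_{B^0}.
\end{equation}
For $u,f$ with finitely many nonzero blocks,
\begin{equation}\label{comm}
\|f\,\nabla u\|_{B^0}+\sum_j\|K_j(u,f)\|\lesssim Q(u,f).
\end{equation}
\end{lemma}

\begin{proof}
By bilinearity it suffices to treat one pair of blocks.

For \eqref{prod}, assume $k\le l$ by symmetry. Then $\Delta_j(f_kg_l)=0$ for $j>l+3$. If
$k\ge l-2$, sum the bound $\|\Delta_j(f_kg_l)\|\lesssim2^j\|f_k\|\|g_l\|$ over $j\le l+3$.
If $k\le l-3$, only $|j-l|\le3$ contribute, and each term is
$\lesssim\|f_k\|_\infty\|g_l\|\lesssim2^k\|f_k\|\|g_l\|$. This proves \eqref{prod}, and
with it the bound for $f\,\nabla u$.

Now consider $K_j(u_k,f_l)$. Its last two terms vanish unless $|j-l|\le1$. If $l\le k+2$,
each of its three terms, summed over $j$, is $\lesssim2^{k+l}\|u_k\|\|f_l\|$. For the
first this is \eqref{prod}. The other two are bounded by
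$\|u_k\|_\infty\|\nabla f_l\|$ and $\|\dv u_k\|\,\|\Delta_jf_l\|_\infty$.

If $l\ge k+3$, only $|j-l|\le3$ contribute. Let $\kappa_j$ be the kernel of $\Delta_j$.
The first two terms combine to
\[
\int\kappa_j(x-y)\,(u_k(y)-u_k(x))\cdot\nabla f_l(y)\,dy,
\]
and $\int|y||\kappa_j(y)|\,dy\lesssim2^{-j}$. Hence
\[
\|K_j(u_k,f_l)\|\lesssim\|\nabla u_k\|_\infty\big(2^{-j}\|\nabla f_l\|+\|f_l\|\big)
\lesssim4^k\|u_k\|\|f_l\|.\qedhere
\]
\end{proof}

By \eqref{prod} and the Leibniz rule, $B^0\cap B^1$ is a Banach algebra. Expanding the
exponential and using \eqref{prod} repeatedly, we also get
\begin{equation}\label{press}
\|(e^a-1)\nabla a\|_{B^0}\lesssim e^{C\|a\|_{B^1}}\|a\|_{B^1}^2 .
\end{equation}
The next lemma is used only for the initial data. Its proof is Meyer's telescoping
argument.

\begin{lemma}\label{log}
If $q\in B^0\cap B^1$ and $\inf(1+q)>0$, then $\log(1+q)\in B^0\cap B^1$. If
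$\|q\|_{B^0\cap B^1}$ is small, then
$\|\log(1+q)\|_{B^0\cap B^1}\lesssim\|q\|_{B^0\cap B^1}$.
\end{lemma}

\begin{proof}
Let $\Phi\in C_c^\infty(\R)$ with $\Phi(0)=0$, and let $q_{<k}=\sum_{l<k}q_l$. In $L^2$,
\[
\Phi(q)=\sum_kp^{(k)},\qquad
p^{(k)}=\Phi(q_{<k+1})-\Phi(q_{<k})=q_k\int_0^1\Phi'(q_{<k}+sq_k)\,ds .
\]
Bernstein's inequalities give $\|p^{(k)}\|+4^{-k}\|\nabla^2p^{(k)}\|\le C\|q_k\|$, where
$C$ depends only on $\Phi$ and on a bound for $\|q\|_{B^1}$. So
$\|\Delta_jp^{(k)}\|\le C\min(1,4^{k-j})\|q_k\|$, and summing gives
$\|\Phi(q)\|_{B^1}\le C\|q\|_{B^1}$.

Taking $\Phi(z)=\log(1+z)$ on the range of $q$ gives the $B^1$ bound. Taking
$\Phi(z)=z^{-1}\log(1+z)-1$ there, we have $\log(1+q)=q+\Phi(q)q$, and \eqref{prod} gives
the $B^0$ bound. The same two functions $\Phi$ serve for all $q$ with
$\|q\|_\infty\le\frac12$.
\end{proof}

\section{Existence}

Let $Lu=\dv S(\nabla u)$. Then $L=\nabla\dv+L_0$, where $L_0=\frac14(\Delta-\nabla\dv)$
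satisfies $L_0\le0$ and $\dv L_0=0$. In terms of $a=\log h$, system \eqref{SW} reads
\begin{equation}\label{logSW}
\begin{cases}
a_t+\dv u=-u\cdot\nabla a,\\
u_t+\nabla a-Lu=-u\cdot\nabla u+g,
\end{cases}
\qquad g=S(\nabla u)\nabla a-(e^a-1)\nabla a .
\end{equation}
We measure solutions by the vector
\[
U=(\sqrt2\,a,\ u,\ u+\nabla a),\qquad
\|U\|_{B^0}\approx\|a\|_{B^0\cap B^1}+\|u\|_{B^0}.
\]
By Lemma~\ref{log}, its initial value $U_\ini$ belongs to $B^0$. For $0<T\le\infty$ put
\[
m=\|U_\ini\|_{B^0},\qquad \theta_j=\min(1,2^j\sqrt T),\qquad
\eps=\sum_j\theta_j\|\Delta_jU_\ini\|\le m .
\]

\begin{proposition}\label{exist}
There is an absolute constant $\Lambda>0$ such that, if
\begin{equation}\label{crit}
\eps\le e^{-\Lambda(1+m)},
\end{equation}
then \eqref{SW} has a solution on $[0,T]$ satisfying \eqref{class}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By dominated convergence $\eps\to0$ as $T\to0$, so \eqref{crit} holds for small $T$. It
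holds for $T=\infty$ if $m\le e^{-2\Lambda}$, and by Lemma~\ref{log} this is the case for
small data. Uniqueness is Theorem~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
We may assume $\eps>0$, since otherwise $(h,u)=(1,0)$ is a solution.

We use Friedrichs' approximation. Let $P_n$ be the orthogonal projection of $L^2$ onto the
frequencies $1/n\le|\xi|\le n$. Apply $P_n$ to the data and to the right-hand sides of
\eqref{logSW}. The result is an ordinary differential equation in $P_nL^2$ whose vector
field is Lipschitz on bounded sets. Its solution has finitely many nonzero blocks and
exists as long as its $L^2$ norm stays bounded. In Steps 1 and 2, $(a,u)$ denotes this
solution, and $t\le T$ lies in its interval of existence.

\medskip
\emph{Step 1: the energy of one block.}
Adding the gradient of the first equation to the second, we find
$U_t+\cL U=P_n(\cN-u\cdot\nabla U)$, where
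\[
\cL U=(\sqrt2\dv u,\ \nabla a-Lu,\ \nabla a-L_0u),\qquad
\cN=(0,\ g,\ g-(\nabla u)^\top\nabla a).
\]
In $(\cL U_j,U_j)$ the terms $2(\dv u_j,a_j)$ and $2(\nabla a_j,u_j)$ cancel, and
$(L_0u_j,\nabla a_j)=0$. What remains is $\|\nabla a_j\|^2-(Lu_j,u_j)-(L_0u_j,u_j)$. Put
\[
r_j=\|K_j(u,U)\|+\|\Delta_j\cN\|,\qquad x_j(t)=\|U_j(0)\|+\int_0^tr_j\,ds .
\]
Apply $\Delta_j$ to the equation and take the inner product with $U_j=P_nU_j$. Do the same
for the second component alone. By \eqref{korn} and \eqref{skew},
\begin{align}
\tfrac12\tfrac{d}{dt}\|U_j\|^2+\|\nabla a_j\|^2+\tfrac14\|\nabla u_j\|^2
&\le r_j\|U_j\|,\label{en1}\\
\tfrac12\tfrac{d}{dt}\|u_j\|^2+\tfrac14\|\nabla u_j\|^2
&\le(r_j+\|\nabla a_j\|)\|u_j\|.\label{en2}
\end{align}
For nonnegative $y$, $r$ and $\lambda$, the inequality $\frac12(y^2)'+\lambda y^2\le ry$
implies $y(t)+\lambda\int_0^ty\le y(0)+\int_0^tr$. Since
$\|\nabla a_j\|^2+\|\nabla u_j\|^2\gtrsim\min(1,4^j)\|U_j\|^2$, inequality \eqref{en1}
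gives
\begin{equation}\label{b1}
\sup_{[0,t]}\|U_j\|\le x_j,\qquad \min(1,4^j)\int_0^t\|U_j\|\,ds\lesssim x_j .
\end{equation}
Next, $4^j\int_0^t\|u_j\|\lesssim x_j$. For $j\le0$ this is contained in \eqref{b1}. For
$j>0$ it follows from \eqref{en2}, because $\int_0^t\|\nabla a_j\|\lesssim x_j$ by
\eqref{b1}. Integrating \eqref{en1} also gives $\int_0^t\|\nabla a_j\|^2\lesssim x_j^2$.
On the other hand, by the first bound in \eqref{b1}, these two quantities are
$\lesssim4^jTx_j$ and $\lesssim4^jTx_j^2$ respectively. Therefore
\begin{equation}\label{b2}
4^j\int_0^t\|u_j\|\,ds\lesssim\theta_j^2x_j,\qquad
\Big(\int_0^t\|\nabla a_j\|^2ds\Big)^{1/2}\lesssim\theta_jx_j .
\end{equation}

\emph{Step 2: one scalar inequality.}
By \eqref{comm} and \eqref{press},
\begin{equation}\label{rsum}
\sum_jr_j\lesssim Q(u,U)+e^{C\|a\|_{B^1}}\|a\|_{B^1}^2 .
\end{equation}
So $R(t)=\sum_j\int_0^tr_j\,ds$ is finite and continuous, with $R(0)=0$. By definition,
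\[
\sum_jx_j\le m+R,\qquad \sum_j\theta_jx_j\le\eps+R .
\]
The sequence $\theta_j$ is nondecreasing and $2^{-j}\theta_j$ is nonincreasing. Hence
\[
2^{\min(0,\,l-k)}\theta_k\le\theta_l\qquad\text{for all }k,l .
\]
With \eqref{b1} and \eqref{b2} this gives the main estimate,
\[
\int_0^tQ(u,U)\,ds\lesssim\sum_{k,l}2^{\min(0,\,l-k)}\theta_k^2\,x_kx_l
\le\sum_{k,l}\theta_k\theta_l\,x_kx_l\le(\eps+R)^2 .
\]
By the same bounds and Minkowski's inequality, $\|a\|_{L^\infty(0,t;B^1)}\lesssim m+R$ and
$\|a\|_{L^2(0,t;B^1)}\lesssim\eps+R$. Integrating \eqref{rsum}, we obtain
\begin{equation}\label{scalar}
R\le C_0\,e^{C_0(m+R)}(\eps+R)^2
\end{equation}
with an absolute constant $C_0$.

If $\Lambda$ is large, \eqref{crit} implies $\eps\le1$ and $8C_0e^{C_0(m+1)}\eps\le1$.
Then $R(t)=\eps$ is impossible, since \eqref{scalar} would give $\eps\le\eps/2$. By
continuity, $R<\eps$ throughout. So the approximate solution exists on $[0,T]$, and,
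uniformly in $n$,
\begin{equation}\label{unif}
\begin{gathered}
\sum_j\Big(\sup_{[0,T]}\|U_j\|+\min(1,4^j)\int_0^T\|U_j\|\,dt\Big)\lesssim m,\\
\|u\|_{L^1(0,T;B^2)}+\|a\|_{L^2(0,T;B^1)}\lesssim\eps .
\end{gathered}
\end{equation}

\emph{Step 3: the limit.}
Now write $(a^n,u^n)$ for the approximate solutions. We work on a finite time interval,
and use a diagonal argument if $T=\infty$. By \eqref{unif}, $a^n$ is bounded in
$L^\infty_t(H^1\cap L^\infty)$, and $u^n$ is bounded in $L^\infty_tL^2\cap L^1_tH^2$, hence
in $L^2_tH^1$. So the right-hand sides of \eqref{logSW} are bounded in
$L^2_tL^1\subset L^2_tH^{-2}$, and $\partial_t(a^n,u^n)$ is bounded in $L^2_tH^{-2}$.

By the Arzel\`a--Ascoli and Aubin--Lions theorems, a subsequence converges to some $(a,u)$,
weakly in $L^2$ for every $t$ and strongly in $L^2_tL^2_{\rm loc}$. Interpolation with the
$L^1_tH^2$ bound gives $u^n\to u$ in $L^1_tH^1_{\rm loc}$. Each nonlinear term is thus the
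product of a factor converging strongly in $L^1_tL^2_{\rm loc}$ (namely $u^n$,
$\nabla u^n$ or $e^{a^n}-1$) and a factor converging weakly-$*$ in $L^\infty_tL^2$ (namely
$u^n$ or $\nabla a^n$). Also $P_n\phi\to\phi$ in $L^2_tH^2$ for every test function
$\phi$. Hence $(a,u)$ solves \eqref{logSW} with the prescribed data.

The bounds \eqref{unif} pass to the limit by weak lower semicontinuity and Fatou's lemma.
Each block $U_j$ is continuous in time with values in $L^2$, because
$\partial_t(a,u)\in L^2_tH^{-2}$. Since $\sum_j\sup_t\|U_j\|<\infty$, we get
$U\in C([0,T];B^0)$.

\medskip
\emph{Step 4: return to $h$.}
By \eqref{logSW}, $a_t$ and $u_t$ lie in $L^1_tL^2$ on finite intervals. So the chain rule
shows that $h=e^a$ and $u$ solve \eqref{SW}. We have already shown that $u$ is as in
\eqref{class}. Since $B^0\cap B^1$ is a Banach algebra,
$h-1\in C([0,T];\widetilde B^{0,1})$.

By \eqref{unif}, $a\in L^1(0,T;\widetilde B^{2,1})$. The gradient of $h-1-a$ is
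$(e^a-1)\nabla a$, so \eqref{press} and \eqref{unif} give $h-1-a\in L^1(0,T;B^1)$. As
$B^1\subset\widetilde B^{2,1}$, it follows that $h-1\in L^1(0,T;\widetilde B^{2,1})$, also
when $T=\infty$.

Finally, $\int_0^T\|\dv u\|_\infty\,dt\le C\eps\le\log2$ if $\Lambda$ is large. By
\eqref{mass}, $h\ge\frac12\inf h_\ini$.
\end{proof}

\end{document}
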